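\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tg}{\tilde g}
\newcommand{\tG}{\tilde\Gamma}

\begin{document}

\title{The massive graviton of topologically new massive gravity
beyond linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the flat-space massive graviton of topologically new
massive gravity survives in the full theory. Near a point where its
curvature is nonzero, an analytic linearized solution is tangent to exact
solutions if and only if it obeys one quadratic equation. The known
massive mode violates this equation. Once a suitable Weyl mode is added,
however, this mode and every wave packet of compact momentum support are
carried by exact solutions on any prescribed bounded region. In contrast,
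the BMS boundary conditions, imposed through second order, exclude every
regular massive graviton.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of three-dimensional flat spacetime at null infinity form
the Bondi-Metzner-Sachs (BMS) algebra, with generators $L_n$, $M_n$ and
two central charges $c_1$, $c_2$~\cite{BC}. Its identification with the
Galilean conformal algebra (GCA) underlies the BMS/GCA
correspondence~\cite{Bagchi}. Bagchi, Detournay and Grumiller gave
boundary conditions which realize it in the conformal Chern-Simons
gravity (CSG), with $c_2=0$~\cite{BDG}. Since the CSG has no local degrees
of freedom, one would like an example which also contains a graviton.

The natural candidate is the topologically new massive gravity
(TNMG)~\cite{Andringa,Dalmazi}, the sum of the CSG and the
curvature-squared term of new massive gravity (NMG)~\cite{BHT,Deser}. Its
linearization describes one spin-2 mode of mass $M=m^2/\mu$. Kim, Myung and
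Park constructed this mode explicitly, recovered it as a limit of an
AdS$_3$ mode, and assigned to it the GCA weights $\xi=2$ and
$\Delta=M$~\cite{KMP}. Their solution is a linearized one, and they noted
that it does not obey the boundary conditions of Ref.~\cite{BDG}.

The linearized approximation is delicate here, because it has an
accidental Weyl invariance. Hohm, Routh, Townsend and Zhang showed by a
Hamiltonian count that the full TNMG has two local degrees of freedom,
and concluded that it has a linearization instability~\cite{HRTZ}. Deser,
Ertl and Grumiller found the same in the massless model, and identified
$G^{00}=0$ as the locus where the constraint structure changes~\cite{DEG}.
A similar instability was found recently in Carroll
gravity~\cite{Carroll}. Such a count does not tell which linearized
solutions come from exact ones, or whether the graviton is among them.
The exact solutions of NMG and its relatives, such as the Kundt and type N
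waves~\cite{Chakhad,AA}, homogeneous spaces~\cite{BS} and conformally
flat black flowers~\cite{BTTT}, are too special to decide this. To our
knowledge the question has remained open.

In this paper we answer it in three steps. We find (A) a necessary and
sufficient condition for an analytic linearized solution to be locally
tangent to exact solutions. We construct (B) exact solutions which carry a
prescribed graviton, including the mode of Ref.~\cite{KMP}, on an
arbitrarily large bounded region. Finally we show (C) that no regular
graviton is compatible with the BMS boundary conditions at second order.

\section{TNMG in flat spacetime}

The TNMG action is
\be
I=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\Big[\frac{1}{2\mu}
\epsilon^{\alpha\mu\nu}\Gamma^\rho_{\alpha\kappa}
\Big(\partial_\mu\Gamma^\kappa_{\rho\nu}
+\frac23\Gamma^\kappa_{\mu\beta}\Gamma^\beta_{\nu\rho}\Big)
+\frac{1}{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)\Big].
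\ee
We use the signature $(-++)$ and $\epsilon_{012}=\sqrt{-g}$, and assume
$M=m^2/\mu\neq0$. As in Ref.~\cite{KMP}, the equation of motion is
\be\label{eom}
\cE_{\mu\nu}\equiv MC_{\mu\nu}+\tfrac12K_{\mu\nu}=0,
\ee
where $C_{\mu\nu}$ is the Cotton tensor and
\begin{align}
K_{\mu\nu}={}&2\nabla^2R_{\mu\nu}-\tfrac12\nabla_\mu\nabla_\nu R
-\tfrac12g_{\mu\nu}\nabla^2R+4R_{\mu\rho\nu\kappa}R^{\rho\kappa}\nonumber\\
&-\tfrac32RR_{\mu\nu}-g_{\mu\nu}R_{\rho\kappa}R^{\rho\kappa}
+\tfrac38g_{\mu\nu}R^2 .
\end{align}
The tensor $\cE_{\mu\nu}$ is symmetric and identically conserved.

Let $S_{\mu\nu}=R_{\mu\nu}-\frac14g_{\mu\nu}R$ be the Schouten tensor,
with trace $S$, and put
$(DT)_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha T_{\beta\nu}$,
so that $C_{\mu\nu}=(DS)_{\mu\nu}$. From
$\nabla^\mu S_{\mu\nu}=\nabla_\nu S$ and
\be\label{riem}
R_{\mu\rho\nu\kappa}=g_{\mu\nu}S_{\rho\kappa}+g_{\rho\kappa}S_{\mu\nu}
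-g_{\mu\kappa}S_{\rho\nu}-g_{\rho\nu}S_{\mu\kappa}
\ee
one finds
\begin{align}
\tfrac12K_{\mu\nu}&=\nabla^2S_{\mu\nu}-\nabla_\mu\nabla_\nu S
-4S_\mu^\rho S_{\rho\nu}+SS_{\mu\nu}
+\tfrac12g_{\mu\nu}(3S_{\rho\kappa}S^{\rho\kappa}-S^2),\\
(DC)_{\mu\nu}&=\nabla^2S_{\mu\nu}-\nabla_\mu\nabla_\nu S
-3S_\mu^\rho S_{\rho\nu}+g_{\mu\nu}S_{\rho\kappa}S^{\rho\kappa}.
\label{DC}
\end{align}
The second line minus the first is the adjugate $A$ of the matrix
$S^\mu_\nu$. Hence
\be\label{form}
\cE=DP-A,\qquad P_{\mu\nu}=C_{\mu\nu}+MS_{\mu\nu},\qquad
A^\mu{}_\nu=-\tfrac12\epsilon^{\mu\alpha\beta}\epsilon_{\nu\rho\kappa}
S_\alpha^\rho S_\beta^\kappa .
\ee
Up to a factor, $P$ is the Lagrange multiplier in the first-order
formulation of Ref.~\cite{HRTZ}. The trace of (\ref{form}) is
\be\label{trace}
2\cE^\mu{}_\mu=K\equiv S_{\mu\nu}S^{\mu\nu}-S^2 .
\ee

Now consider $g=\eta+\lambda h+O(\lambda^2)$ in Cartesian coordinates
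$(x^0,x^1,x^2)$, with $t=x^0$ and $z=x^1+ix^2=re^{i\theta}$. We define two
symmetric tensors, invariant under linearized diffeomorphisms, by
\be
S_{\mu\nu}=\lambda\sigma_{\mu\nu}+O(\lambda^2),\qquad
C_{\mu\nu}=-\lambda Ms_{\mu\nu}+O(\lambda^2).
\ee
The linearized equation $Lh\equiv(D+M)D\sigma=0$ then reads
\be\label{sd}
(D+M)s=0 .
\ee
It implies that $s$ is transverse and traceless, and that $\Box s=M^2s$. We
call $s$ the graviton carried by $h$. Since $D(\sigma-s)=0$, on a convex
domain there is a function $\phi$, unique up to an affine function, with
\be\label{split}
\sigma_{\mu\nu}=s_{\mu\nu}+\partial_\mu\partial_\nu\phi,\qquad
P_{\mu\nu}=\lambda M\partial_\mu\partial_\nu\phi+O(\lambda^2).
\ee
Up to a linearized diffeomorphism, the general solution is therefore
\be\label{gen}
h_{\mu\nu}=-\frac{2}{M^2}s_{\mu\nu}-2\phi\,\eta_{\mu\nu},
\ee
with an arbitrary Weyl mode $\phi$.

The solution of Ref.~\cite{KMP} has $\phi=0$ and is
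\be\label{kmp}
h^{(\xi)}=e^{-iMt-i\xi\theta}r^{\xi-2}(dr-ir\,d\theta)^2
=e^{-iMt}\,\bar z^{\,\xi-2}\,d\bar z^2 .
\ee
Thus $h^{(2)}$ is a plane wave at rest. By a wave packet we shall mean the
real part of a superposition of its boosts, with a smooth amplitude of
compact support in momentum space.

\section{Exact solutions near a point}

The trace (\ref{trace}) has no linear term. Its $\lambda^2$ term shows
that the tangent $h$ of a smooth family of exact solutions must obey
\be\label{quad}
K[\sigma]\equiv\sigma_{\mu\nu}\sigma^{\mu\nu}-(\sigma^\mu{}_\mu)^2=0 .
\ee
We now show that there is no further local obstruction, at any order.

We use the Cauchy-Kovalevskaya (CK) theorem in the following form. Suppose
that an analytic system contains each unknown $w_j$ with derivatives of
total order at most $n_j$, and is solved for the $\partial_0^{n_j}w_j$.
Then analytic Cauchy data on $x^0=0$ determine a unique local analytic
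solution. The solution is analytic in any parameters, since these may be
counted among the independent variables.

Let $h$ be a real analytic solution of $Lh=0$ and (\ref{quad}) near the
origin, with $\sigma(0)\ne0$. The linearized Einstein tensor is then a
nonzero quadratic form at the origin, so it cannot vanish on all timelike
vectors. Its $00$ component is $\sigma_{11}+\sigma_{22}$. After a Lorentz
transformation we may thus assume
\be\label{nonchar}
\sigma_{11}(0)+\sigma_{22}(0)\ne0 ,
\ee
which is the linearized form of the condition $G^{00}\neq0$ of
Ref.~\cite{DEG}. We make the ansatz
\be\label{ansatz}
g=e^{-2\lambda v}\big(\eta+\lambda h+\lambda k\big),\qquad
k=a\big[(dx^1)^2-(dx^2)^2\big]+2b\,dx^1dx^2,
\ee
with three unknown functions $a,b,v$ of $(x,\lambda)$. The field equations
are divided into constraints and evolution equations,
\begin{align}
&\lambda^{-1}\cE^{00}=\lambda^{-1}\cE^{01}=\lambda^{-1}\cE^{02}=0
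\quad\text{on } t=0,\label{con}\\
&\lambda^{-1}(\cE^{11}-\cE^{22})=\lambda^{-1}\cE^{12}
=\lambda^{-2}K=0.\label{evo}
\end{align}
Dividing the trace by $\lambda^2$ rather than $\lambda$ is what removes
the degeneracy of the flat background. All these expressions are analytic
at $\lambda=0$, where
\be\label{limit}
\lambda^{-1}\cE\to Lk,\qquad
\lambda^{-2}K\to K\big[\sigma+\sigma(k)+\partial\partial v\big].
\ee
Here $\sigma(k)$ is the linearized Schouten tensor of $k$.

Let us count derivatives for arbitrary $\lambda$. The Cotton tensor is
conformally covariant, so it contains no derivative of $v$, and $DC$
contains at most one. Hence $\cE$ has order four in $a,b$ and order two in
$v$. Moreover $(DC)^{0\nu}=\epsilon^{0ij}\nabla_iC_j{}^\nu$, with
$i,j=1,2$, contains no fourth time derivative. The derivative
$\partial_0^2v$ occurs in $S_{\mu\nu}$ only through $S_{00}$, which is
absent from $A^0{}_\nu$. The constraints therefore involve only the Cauchy
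data
\be
a_n=\partial_0^na|_{t=0},\quad b_n=\partial_0^nb|_{t=0}\quad(n\le3),
\qquad v_n=\partial_0^nv|_{t=0}\quad(n\le1).
\ee

By (\ref{DC}), the fourth-order part of $Lk$ is
$\Box\sigma_{\mu\nu}(k)-\partial_\mu\partial_\nu\sigma^\rho{}_\rho(k)$.
Omitting terms of lower order and terms containing $\partial_2$, we obtain
\begin{align}
(Lk)_{00}&\simeq\big(-\tfrac12\partial_0^2\partial_1^2
 +\tfrac14\partial_1^4\big)a, &
(Lk)_{11}-(Lk)_{22}&\simeq-\big(\partial_0^2-\tfrac12\partial_1^2\big)^2a,
\nonumber\\
(Lk)_{01}&\simeq\big(-\tfrac12\partial_0^3\partial_1
 +\tfrac14\partial_0\partial_1^3\big)a, &
(Lk)_{12}&\simeq\big(-\tfrac12\partial_0^4
 +\tfrac12\partial_0^2\partial_1^2\big)b,\nonumber\\
(Lk)_{02}&\simeq\big(-\tfrac12\partial_0^3\partial_1
 +\tfrac12\partial_0\partial_1^3\big)b. &&\label{symbol}
\end{align}

We first solve the constraints. Set all Cauchy data to zero except
$a_2,a_3,b_3$, which appear in (\ref{con}) with at most two, one and one
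spatial derivatives. By (\ref{symbol}), the Jacobian of (\ref{con}) with
respect to $(\partial_1^2a_2,\partial_1a_3,\partial_1b_3)$ at $\lambda=0$ is
\be\label{J1}
{\rm diag}\big(-\tfrac12,\tfrac12,\tfrac12\big).
\ee
The implicit function theorem puts (\ref{con}) in CK form, with $x^1$ in
the role of time. We solve it with zero data on $x^1=0$. At $\lambda=0$ the
system is linear and homogeneous, so $a_2,a_3,b_3$ vanish there.

Next we evolve these data. At $\lambda=0$, the functions $a=b=v=0$ solve
(\ref{evo}), precisely because of (\ref{quad}). On this solution the
Jacobian of (\ref{evo}) with respect to
$(\partial_0^4a,\partial_0^4b,\partial_0^2v)$ is
\be\label{J2}
{\rm diag}\big(-1,-\tfrac12,\,2(\sigma_{11}+\sigma_{22})\big),
\ee
which is invertible by (\ref{nonchar}). The CK theorem gives $a,b,v$
analytic near $(x,\lambda)=0$. By uniqueness they vanish at $\lambda=0$, so
that $g=\eta+\lambda h+O(\lambda^2)$.

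It remains to check that the constraints propagate. Equations (\ref{evo})
give
\be
\cE^{12}=0,\qquad
\cE^{11}=\cE^{22}=-\frac{g_{00}\cE^{00}+2g_{0i}\cE^{0i}}{g_{11}+g_{22}} .
\ee
The identity $\nabla_\mu\cE^{\mu\nu}=0$ is then a linear homogeneous
first-order CK system for $\cE^{0\nu}$, with zero data. Hence $\cE=0$, and
we have our first result.

\medskip\noindent
{\bf (A)} {\it Let $h$ be a real analytic solution of the linearized TNMG
near a point where $\sigma\neq0$. Near this point $h$ is tangent to an
analytic family of exact solutions if and only if $K[\sigma]=0$ in a
neighborhood of the point.}
\medskip

By analyticity, $\sigma\ne0$ on an open dense set unless $h$ is a
linearized diffeomorphism.

Let us apply this to (\ref{kmp}). For $h={\rm Re}\,h^{(\xi)}$ with real
$\xi$ we have $\sigma=-\frac12M^2h$, and
\be
K[\sigma]=\tfrac12M^4r^{2\xi-4}\neq0\qquad(r>0).
\ee
None of these real modes is tangent to exact solutions on any open set.
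This can be repaired by a Weyl mode. The perturbation
\be\label{dressed}
h={\rm Re}\big(e^{-iMt}d\bar z^2\big)-\tfrac12M^2r^2\,\eta
\ee
carries the same graviton as ${\rm Re}\,h^{(2)}$, and has
\be
\sigma=M^2\Big(\sin\frac{Mt}{2}\,dx^1+\cos\frac{Mt}{2}\,dx^2\Big)^2 .
\ee
This tensor has rank one everywhere, so $K[\sigma]=0$. Therefore
(\ref{dressed}) is tangent to exact solutions near every point.

Any analytic graviton can be repaired locally in the same way. Indeed,
$K[s+\partial\partial\phi]=0$ is linear in $\partial_0^2\phi$, with
coefficient $2(\sigma_{11}+\sigma_{22})$. We may choose Cauchy data for
$\phi$ which make this coefficient nonzero, and apply the CK theorem.

\section{Exact solutions on a bounded region}

The neighborhood in (A) might be smaller than a wavelength. To speak of a
propagating graviton we need regions of arbitrary size, and hence some
control of the domain in the CK theorem. We obtain it with a majorant
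algebra, a standard tool in this subject~\cite{Wagschal}.

Consider $N$ equations $F(x,\zeta,y)=0$ for $N$ unknowns
$w_j(x^0,\dots,x^{d-1})$. Here $\zeta$ denotes parameters, and $y$ denotes
the derivatives $\partial^Jw_j$ with $|J|\le n_j$. We make three
assumptions.
\begin{itemize}
\item[(i)] For $x$ in any bounded subset of $\mathbb C^d$, $F$ is
holomorphic for $(\zeta,y)$ in a neighborhood of zero, which may depend
on the subset.
\item[(ii)] At $(\zeta,y)=0$, $F$ vanishes and $\partial F/\partial y$ is
independent of $x$.
\item[(iii)] At $(\zeta,y)=0$, the Jacobian with respect to the
$\partial_0^{n_j}w_j$ is invertible.
\end{itemize}
We claim that for every $\rho>0$ there is a solution with zero Cauchy data
which vanishes at $\zeta=0$ and is holomorphic for
$\sum_\mu|x^\mu|<\rho$ and sufficiently small $\zeta$.

To see this, multiply $F$ by a constant matrix so that the Jacobian in
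(iii) is the identity. For $\Lambda\ge1$ and a power series
$f=\sum_If_Ix^I/I!$, define
\be
\|f\|=\sum_I|f_I|\,\frac{\rho^{|I|}\Lambda^{|I|-I_0}}{|I|!}.
\ee
The series of finite norm form a Banach algebra ${\cal B}$, because
$\prod_\mu\binom{I_\mu+J_\mu}{I_\mu}\le\binom{|I|+|J|}{|I|}$. By the
multinomial theorem, $|f(x)|\le\|f\|$ for $\sum_\mu|x^\mu|<\rho$.

Put $w_j=\partial_0^{-n_j}f_j$, where $\partial_0^{-1}$ is integration from
$x^0=0$. For $|J|\le n$, the operator $\partial^J\partial_0^{-n}$ maps the
monomial $x^I$ either to zero or to a monomial whose norm differs by the
factor
\be
\rho^{\,n-|J|}\,\Lambda^{-(|J|-J_0)}\,\frac{|I|!}{(|I|+n-|J|)!}.
\ee
If $J_0=n$, the operator is the identity. If $|J|=n$ and $J_0<n$, its norm
is at most $1/\Lambda$. If $|J|<n$, the factor tends to zero as
$|I|\to\infty$, so the operator is compact.

Expand $F=\sum_HF_H(x)(\zeta,y)^H$. Cauchy's estimates on
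$|x^\mu|\le2\Lambda\rho$ give $\|F_H\|\le c\,\delta^{-|H|}$ for some
$c,\delta>0$. Hence $F$ defines a holomorphic map of $(\zeta,f)$ near zero
into ${\cal B}^N$. By (ii), its derivative in $f$ at zero is
$1+T_1+T_2$, where $\|T_1\|<1$ for large $\Lambda$ and $T_2$ is compact.
This is a Fredholm operator of index zero. It is injective, because $T_1$
and $T_2$ strictly raise the order of vanishing at $x^0=0$. It is
therefore invertible, and the holomorphic implicit function theorem
proves the claim. By CK uniqueness, the solutions for different $\rho$
agree, and they are real if $F$ is real.

Now let $s$ be a real symmetric solution of (\ref{sd}) which extends to an
entire function on $\mathbb C^3$. In the ansatz (\ref{ansatz}) we take
\be
h=-(x^1)^2\,\eta-\frac{2\tau}{M^2}\,s,\qquad \zeta=(\lambda,\tau).
\ee
Then $Lh=0$ for all $\tau$. At $\tau=0$ the tensor $\sigma=(dx^1)^2$ is
constant, with $K[\sigma]=0$ and $\sigma_{11}+\sigma_{22}=1$.

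By (\ref{limit}) and (\ref{J1}), the constraints obey (i)--(iii), with
$x^1$ as time. They yield $a_2,a_3,b_3$, which vanish at $\zeta=0$ and are
holomorphic on any bounded set for small $\zeta$. We substitute
\be
a=\tfrac12t^2a_2+\tfrac16t^3a_3+w_1,\qquad b=\tfrac16t^3b_3+w_2,\qquad v=w_3
\ee
into (\ref{evo}). By (\ref{limit}) and (\ref{J2}), the resulting system
again obeys (i)--(iii). We thus obtain $g$ on any prescribed ball, for
small $\zeta$. As before, $\cE$ vanishes near the origin, and by
analyticity it vanishes on the whole ball.

At $\lambda=0$, the constraints and the first two evolution equations are
linear and homogeneous in $k$, and do not contain $v$. So $k=0$ at
$\lambda=0$ for every small $\tau$. We fix one small $\tau\neq0$, replace
$\lambda$ by $\lambda/\tau$, and set
$\phi=[\frac12(x^1)^2+v|_{\lambda=0}]/\tau$. This gives our second result.

\medskip\noindent
{\bf (B)} {\it Let $s$ be any real entire graviton and $U$ any bounded
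region of Minkowski spacetime. Then there are an analytic function $\phi$
and an analytic family of exact solutions of the TNMG on $U$ such that}
\be\label{main}
g_{\mu\nu}=\eta_{\mu\nu}-2\lambda\Big(\frac{s_{\mu\nu}}{M^2}
+\phi\,\eta_{\mu\nu}\Big)+O(\lambda^2),\qquad
C_{\mu\nu}=-\lambda Ms_{\mu\nu}+O(\lambda^2).
\ee

This covers the real parts of the modes (\ref{kmp}) with integer
$\xi\ge2$, all wave packets, and all finite sums of these. The function
$\phi$ and the range of $\lambda$ depend on $s$ and $U$.

\section{Energy of the massive graviton}

At infinity a second obstruction appears. Its mechanism is familiar from
general relativity~\cite{BD,Moncrief} and from chiral
gravity~\cite{MSS,AT}: a charge quadratic in $h$ equals a surface term,
which the boundary conditions force to vanish. The vanishing of the
asymptotically flat energy in purely quadratic theories goes back to
Refs.~\cite{BHS,DT}. In the TNMG we must also keep track of the arbitrary
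Weyl mode.

Let $h$ and $h'$ be smooth on $\mathbb R^3$, and suppose that
\be\label{second}
g=\eta+\lambda h+\lambda^2h'\qquad\text{obeys}\qquad\cE=O(\lambda^3).
\ee
All forms in this section are pulled back to a slice $t={\rm const}$. For a
symmetric tensor we write $T_\nu=T_{i\nu}dx^i$. We also put
$\phi_\nu=\partial_\nu\phi$ and
$\Gamma^\nu_{i0}dx^i=\lambda\gamma^\nu+O(\lambda^2)$. By (\ref{form}),
the equation $\cE^0{}_0=0$ is
\be
dP_0=-\sqrt{-g}\,S^1\wedge S^2+\Gamma^\nu_{i0}dx^i\wedge P_\nu .
\ee
Let $Q$ be the coefficient of $\lambda^2$ in the one-form $P_0$. With
(\ref{split}) we find
\be\label{dQ}
dQ=-\sigma_1\wedge\sigma_2+M\gamma^\nu\wedge d\phi_\nu,\qquad
\sigma_\nu=s_\nu+d\phi_\nu .
\ee
Equations (\ref{sd}) and (\ref{riem}) give
\be\label{ds}
ds_\nu=-Ms_{0\nu}\,dx^1\wedge dx^2,\qquad d\gamma^\nu=dx^\nu\wedge\sigma_0 ,
\ee
and consequently
\begin{align}
\sigma_1\wedge\sigma_2&=s_1\wedge s_2+M\,d\phi\wedge s_0
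+d(\phi_1s_2-\phi_2s_1+\phi_1d\phi_2),\\
\gamma^\nu\wedge d\phi_\nu&=d\phi\wedge s_0
+d(\phi\,d\phi_0-\phi_\nu\gamma^\nu).
\end{align}
The terms $d\phi\wedge s_0$ cancel in (\ref{dQ}). For any disk $\Sigma$ in
the slice we obtain
\be\label{sum}
-\int_\Sigma\det(s_{ij})\,d^2x=\oint_{\partial\Sigma}
\Big[Q+\phi_1s_2-\phi_2s_1+\phi_1d\phi_2
+M(\phi_\nu\gamma^\nu-\phi\,d\phi_0)\Big].
\ee
This holds for every choice of the affine part of $\phi$. For each disk, we
choose it so that $\phi$ and all $\phi_\nu$ vanish at one point of
$\partial\Sigma$.

For a square-integrable graviton, the left side extended to the plane is a
positive energy. Applying the first equation in (\ref{ds}) twice and using
$s_{00}=s_{11}+s_{22}$, we get
\be
M^2(s_{11}+s_{22})=\partial_1^2s_{22}-2\partial_1\partial_2s_{12}
+\partial_2^2s_{11}.
\ee
Let $L$ and $T$ label the components of the Fourier transform along and
across the momentum ${\bf p}$. The last equation says
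$(p^2+M^2)s_{TT}=-M^2s_{LL}$, so that
\be\label{energy}
E[s]\equiv-\int\det(s_{ij})\,d^2x=\int\frac{d^2p}{(2\pi)^2}
\Big(|s_{LT}|^2+\frac{M^2}{p^2+M^2}|s_{LL}|^2\Big).
\ee
The density $-\det(s_{ij})$ is the $00$ component of
$s_{\mu\rho}s^\rho_\nu-\frac12\eta_{\mu\nu}s_{\rho\kappa}s^{\rho\kappa}$.
This tensor is conserved by (\ref{sd}), so $E$ is independent of time. If
$E=0$, then $s_{ij}=0$ on the slice. Then $s_{0\nu}=0$ by (\ref{ds}), and
$\partial_0s=0$ by (\ref{sd}) and tracelessness. Since $\Box s=M^2s$, it
follows that $s\equiv0$.

As a first application, suppose that on one slice the $n$th spacetime
derivatives of $h$ and $h'$ are $O(r^{\beta-n})$ for $n\le3$, with
$0\le\beta<\frac12$. Then $s=O(r^{\beta-3})$ is square integrable. On a
large circle, $\phi_\nu=O(r^{\beta-1})$ and $\phi=O(r^\beta)$, and the
right side of (\ref{sum}) is $O(r^{2\beta-1})$. Hence $E=0$ and $s\equiv0$.
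Even this weak form of flatness at spatial infinity excludes the graviton.

\section{BMS/GCA correspondence}

With $u=t-r$, the boundary conditions of Ref.~\cite{BDG} at future null
infinity are
\begin{gather}
g_{uu}=O(1),\qquad g_{ur}=-1+O(r^{-1}),\qquad g_{u\theta}=O(1),\qquad
g_{rr}=O(r^{-2}),\nonumber\\
g_{r\theta}=h_1(\theta)+O(r^{-1}),\qquad
g_{\theta\theta}=r^2+\big(h_2(\theta)+uh_3(\theta)\big)r+O(1).\label{bc}
\end{gather}
We put $\Omega=1/r$. In (\ref{bc}), and for the tensors below,
$O(\Omega^n)$ means $\Omega^n$ times a function of $(u,\Omega,\theta)$ which
is smooth up to $\Omega=0$. No uniformity as $u\to\pm\infty$ is assumed.

At linear order these conditions admit many gravitons. At fixed $u$, the
large part of the phase of a wave packet in the direction ${\bf n}$ is
$\pm r(\sqrt{p^2+M^2}-{\bf p}\cdot{\bf n})$, which has no stationary point
in ${\bf p}$. The packet and its derivatives thus decay faster than any
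power of $r$. Unlike $h^{(2)}$, every wave packet obeys (\ref{bc}).

Suppose now that the second-order solution (\ref{second}) obeys
(\ref{bc}) for all small $\lambda$. We estimate the right side of
(\ref{sum}) on the circle $u=u_0$ as $r\to\infty$. The metric
$\tg=\Omega^2g$ is smooth in $(u,\Omega,\theta,\lambda)$, with
\begin{gather}
\tg_{uu},\ \tg_{u\theta}=O(\Omega^2),\qquad
\tg_{u\Omega},\ \tg_{\theta\theta}=1+O(\Omega),\nonumber\\
\tg_{\Omega\theta}=-h_1(\theta)+O(\Omega),\qquad
\tg_{\Omega\Omega}=O(1).
\end{gather}
Its determinant is $-1$ at $\Omega=0$. It follows directly that
\be\label{gam}
\tg^{\Omega\Omega},\ \tg^{\Omega\theta},\ \tG^\Omega_{u\theta}=O(\Omega^2),
\qquad
\tG^\nu_{uu},\ \tG^\nu_{u\theta},\ \tG^\Omega_{\theta\theta}=O(\Omega).
\ee
In particular $\tilde R^\nu{}_{uu\theta}=O(\Omega)$. By (\ref{riem}), this
says that $\tg_{\nu u}\tilde S_{u\theta}-\tg_{\nu\theta}\tilde S_{uu}$ is
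$O(\Omega)$. Taking $\nu=\theta$ and then $\nu=\Omega$, we find
$\tilde S_{uu},\tilde S_{u\theta}=O(\Omega)$.

The conformal transformation laws are
\begin{gather}
S_{\mu\nu}=\tilde S_{\mu\nu}-\Omega^{-1}\tG^\Omega_{\mu\nu}
-\tfrac12\Omega^{-2}\tg^{\Omega\Omega}\tg_{\mu\nu},\qquad
C_{\mu\nu}=\Omega\,\tilde C_{\mu\nu},\nonumber\\
\Gamma^\nu_{u\theta}=\tG^\nu_{u\theta}
+\Omega^{-1}\tg_{u\theta}\tg^{\nu\Omega}.\label{conf}
\end{gather}
Together with (\ref{gam}) and $\partial_r=-\Omega^2\partial_\Omega$, they
give
\be\label{fall}
S_{u\theta},\ S_{r\theta},\ C_{u\theta},\ \Gamma^u_{u\theta},\
\Gamma^\theta_{u\theta}=O(r^{-1}),\qquad
S_{\theta\theta},\ \Gamma^r_{u\theta}=O(1).
\ee
These estimates hold for each Taylor coefficient in $\lambda$. We have
$\partial_0=\partial_u$, and the vectors $\partial_i$ are combinations of
$\partial_u$, $\partial_r$ and $r^{-1}\partial_\theta$ with coefficients
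depending only on $\theta$. For a Cartesian index $\nu$, (\ref{fall}) thus
implies
\be\label{circle}
Q(\partial_\theta)=O(r^{-1}),\qquad
\sigma_\nu(\partial_\theta)=O(r^{-1}),\qquad
\gamma^\nu(\partial_\theta)=O(1).
\ee

The graviton itself decays much faster. By (\ref{conf}), its Cartesian
components are $O(\Omega)$. The operator
\be
\Box=-2\partial_u\partial_r+\partial_r^2+r^{-1}(\partial_r-\partial_u)
+r^{-2}\partial_\theta^2
\ee
maps $O(\Omega^n)$ to $O(\Omega^{n+1})$. Hence $M^2s=\Box s$ gives
$s=O(\Omega^n)$ for every $n$.

Integrating $d\phi_\nu=\sigma_\nu-s_\nu$ around the circle, we see that
$r\phi_\nu$ is bounded. Integrating once more, so is $\phi$. Every term on
the right of (\ref{sum}) is then bounded by a constant times $1/r$, and
\be\label{zero}
\lim_{t\to\infty}\int_{r\le t-u_0}\det(s_{ij})\,d^2x=0
\qquad\text{for every }u_0 .
\ee

We cannot yet use (\ref{energy}), because nothing has been assumed at
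spatial infinity. Let $\chi(u)$ be smooth, with $\chi=0$ for $u\le u_0-1$
and $\chi=1$ for $u\ge u_0$. For large $t$, the tensor $\hat s=\chi s$ is
smooth and has compact support on each slice. Both $(\Box-M^2)\hat s$ and
$(D+M)\hat s$ are supported in $u_0-1\le u\le u_0$. Their spatial $L^2$
norms, and those of all their derivatives, therefore decay faster than any
power of $t$.

Duhamel's formula, integrated from $t=\infty$, now gives a symmetric
solution $s^\infty$ of $\Box s^\infty=M^2s^\infty$ such that
$s^\infty-\hat s$ and all its derivatives tend to zero in $L^2$. The
components of $(D+M)s^\infty$ are Klein-Gordon fields whose conserved
energies tend to zero, so they vanish. Thus $s^\infty$ is a
square-integrable graviton, and by (\ref{zero})
\be
E[s^\infty]=-\lim_{t\to\infty}\int\det(\hat s_{ij})\,d^2x=0 .
\ee
It follows that $s^\infty=0$. The Klein-Gordon energy of each component of
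$s$ in the disk $r\le t-u_0$ then tends to zero. This energy is
nondecreasing in $t$, since the disk expands at the speed of light. Hence
$s=0$ for $u\ge u_0$. As $u_0$ is arbitrary, we reach our third result.

\medskip\noindent
{\bf (C)} {\it Let $h$ and $h'$ be smooth on $\mathbb R^3$. If
$\eta+\lambda h+\lambda^2h'$ solves the TNMG equations through order
$\lambda^2$ and obeys the boundary conditions (\ref{bc}), then $s\equiv0$.
That is, $h$ solves the linearized CSG and carries no massive graviton.}

\section{Discussions}

We have asked what remains of the massive mode of Ref.~\cite{KMP} in the
full TNMG. Locally, and away from the zeros of $\sigma$, the linearization
instability of Refs.~\cite{HRTZ,DEG} amounts to the single equation
(\ref{quad}). This equation restricts the Weyl mode and places no
restriction on the graviton. In particular, the transverse traceless
choice $\phi=0$ is not a harmless gauge condition: the real part of
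(\ref{kmp}) is not tangent to exact solutions, while (\ref{dressed}) is.
By (B), any wave packet can be followed by exact solutions over any finite
distance and time.

For the BMS/GCA correspondence the conclusion is negative. Wave packets
obey the boundary conditions at linear order, but their positive energy
forces a violation at second order, whichever Weyl mode is added. The
massive representation to which $\Delta=m^2/\mu$ was assigned therefore
does not occur among the regular perturbations of the vacuum in this phase
space. This agrees with the value $c_2=0$ of Ref.~\cite{KMP}, and with the
vanishing supertranslation charges of the CSG~\cite{BDG}.

These results have a definite scope. Statements (A) and (B) concern
analytic solutions, and do not assert that the Cauchy problem is well
posed for smooth data. Statement (C) concerns families through Minkowski
spacetime whose first two derivatives in $\lambda$ are regular in the
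interior and obey (\ref{bc}). It does not cover singular solutions, or
solutions which are not connected to the vacuum in this way.

Finally, (\ref{sum}) indicates where a global graviton might be found. A
linearly growing Weyl mode $\phi\sim qr$ contributes
$\oint\phi_1d\phi_2=\pi q^2$, which has the right sign to balance $E$.
Linear growth of the metric also characterizes the relaxed boundary
conditions of Ref.~\cite{BTTT} for the massless model, where the mass is
quadratic in the coefficient of the growing term. Whether the solutions
(\ref{main}) have global counterparts with such asymptotics is left open.

\end{document}
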